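\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Depths of line transversals to disjoint balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borcea, Goaoc and Petitjean proved that the lines meeting disjoint balls in $\R^d$ in a given order have a strictly convex set of directions. We show that convexity holds jointly in the direction and in the square roots of the depths to which the line penetrates the balls. The square root is best possible. For congruent balls we also prove a sharp Brunn--Minkowski theorem for the measure of the transversals with a given direction. Finally, among smooth positively curved bodies of dimension at least three, only ellipsoids have the convexity property.
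\end{abstract}

\section{Introduction}

Helly's theorem rests on the fact that the points common to several convex sets form a convex set. The lines meeting several convex sets have no such structure in general, and much of \emph{geometric transversal theory} looks for a substitute. For disjoint balls, Borcea, Goaoc and Petitjean \cite{BGP} found one: the directions of the lines meeting the balls in a prescribed order form a strictly convex subset $K$ of the sphere, the \emph{cone of directions}.

That theorem tells whether a direction is realized. We ask also how deeply a line with that direction can penetrate each ball. Let $B_1,\dots,B_n$ be disjoint closed balls in $\R^d$, $n,d\ge2$, with centers $c_i$ and radii $r_i>0$. A \emph{transversal} is an oriented line $\ell$ meeting them in this order, and its \emph{depth} in $B_i$ is
\[
\delta_i(\ell)=r_i-\operatorname{dist}(c_i,\ell).
\]
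For $u_0,u_1\in K$ and $0\le\lambda\le1$, let $u_\lambda$ be the point at fraction $\lambda$ of the shorter great circle arc from $u_0$ to $u_1$. Our main result is the following.

\begin{theorem}\label{main}
Let $\widehat K$ be the set of pairs $(u,s)\in S^{d-1}\times[0,\infty)^n$ such that some transversal with direction $u$ has depth at least $s_i^2$ in $B_i$ for every $i$. Then $\widehat K$ is convex: if it contains $(u_0,s^0)$ and $(u_1,s^1)$, it contains $(u_\lambda,s^\lambda)$, where $s^\lambda=(1-\lambda)s^0+\lambda s^1$.

If moreover $u_0\ne u_1$, $0<\lambda<1$ and $(s_i^\lambda)^2<r_i$ for all $i$, then some transversal with direction $u_\lambda$ has depth greater than $(s_i^\lambda)^2$ in every $B_i$.
\end{theorem}

\noindent The slice $s=0$ is the theorem of \cite{BGP}, strictness included. In general, between any two transversals $\ell_0,\ell_1$ there is, in each direction $u_\lambda$, a single transversal $\ell$ with
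\begin{equation}\label{root}
\sqrt{\delta_i(\ell)}\ \ge\ (1-\lambda)\sqrt{\delta_i(\ell_0)}+\lambda\sqrt{\delta_i(\ell_1)}\qquad(i=1,\dots,n).
\end{equation}
No other way of measuring relative depth gives a stronger statement:

\begin{theorem}\label{gauge}
Fix $d\ge2$ and let $g:[0,1]\to\R$ be continuous and nondecreasing. Statement \eqref{root}, with $g(\delta_i/r_i)$ in place of $\sqrt{\delta_i}$, holds for all sequences of disjoint balls in $\R^d$ if and only if $s\mapsto g(s^2)$ is concave.
\end{theorem}

One may also count the transversals with direction $u$. They cut $u^\perp$ in a convex set, whose $(d-1)$-dimensional volume we denote by $V(u)$. A function on $K$ is called \emph{concave} if it is concave in arc length along great circle arcs.

\begin{theorem}\label{volume}
Suppose the disjoint balls are congruent or, more generally, satisfy $|c_i-c_j|^2\ge2(r_i^2+r_j^2)$ for $i\ne j$. Then $V^{1/d}$ is concave on $K$. The exponent $1/d$ cannot be increased, even for two unit balls.
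\end{theorem}

Our last theorem shows that the restriction to balls is essential. A \emph{homothet} of $C$ is a set $rC+a$ with $r>0$.

\begin{theorem}\label{shape}
Let $d\ge3$ and let $C\subset\R^d$ be a convex body with $C^\infty$ boundary of positive Gauss curvature. Every ordered triple of disjoint homothets of $C$ has a convex cone of directions if and only if $C$ is an ellipsoid.
\end{theorem}

Two questions remain open. We conjecture that Theorem~\ref{volume} holds for all disjoint balls, but we have not proved this. Nor do we know whether the regularity assumptions in Theorem~\ref{shape} can be dropped.

\subsection{Relations with previous work}

Holmsen, Katchalski and Lewis \cite{HKL} proved convexity of $K$ for disjoint unit balls in $\R^3$. Cheong, Goaoc, Holmsen and Petitjean \cite{CGHP} extended it, in all dimensions, to the \emph{pairwise inflatable} balls, which are essentially those of Theorem~\ref{volume}. Both papers slice space by planes parallel to two given directions. Section~\ref{sec:volume} uses their slicing, and the first half of Lemma~\ref{slice} is their key lemma. The concavity statement in its second half is what we add.

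Arbitrary radii were settled in \cite{BGP} by locating the flexes of the sextic curve of directions of common tangents to three spheres, with the help of computer algebra. That paper also shows that convexity can fail as soon as two balls overlap. To our knowledge, its theorem has remained the strongest convexity statement for line transversals to balls. We keep its plan of passing from a second-order property to a global one, but we use neither the sextic nor the theorem itself.

Later work concerns consequences and topological analogues. Lower bounds for Helly and pinning numbers of balls are given in \cite{CGH1}. For disjoint open convex sets, the components of the space of line transversals are acyclic in $\R^3$ \cite{CGH2}, but need not be in higher dimensions \cite{JT}.

\subsection{Further implications}

Theorem~\ref{main} makes several optimization problems concave, among them finding the thickest cylinder of transversals and the transversal with the greatest total length inside the balls. It also shows that the existence of a transversal is a convex condition on the radii, in suitable coordinates. These consequences are collected in Section~\ref{sec:implications}.

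\section{Preliminaries}\label{sec:prelim}

\paragraph{Order and direction.}
The midpoint of the chord that a line cuts from a ball is the projection of the center. Hence a line with direction $u$ that meets all the balls is a transversal if and only if
\begin{equation}\label{order}
\ip{c_j-c_i}{u}>0\qquad\text{for all } i<j.
\end{equation}
In particular $K$ contains no antipodal pair. Condition \eqref{order} holds along the whole arc between two points of $K$, so along such an arc we need only find lines meeting all the balls.

\paragraph{A moving frame.}
Let $u(t)$ be a great circle parametrized by arc length, and let $W$ be the orthogonal complement of its plane. We identify $u(t)^\perp$ with $\R\times W=\R^{d-1}$ by means of the unit vector $u'(t)$, and write $e=(1,0)\in\R\times W$. A line with direction $u(t)$ is then a point $p\in\R^{d-1}$. Put
\[
x_i(t)=\ip{c_i}{u(t)},\qquad \xi_i(t)=\ip{c_i}{u'(t)},\qquad v_i(t)=(\xi_i(t),w_i),
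\]
where $w_i$ is the component of $c_i$ in $W$. The distance from $c_i$ to the line $p$ is $|v_i(t)-p|$. Since $u''=-u$,
\begin{equation}\label{motion}
v_i'=-x_i\,e,\qquad v_i''=-\ip{v_i}{e}\,e .
\end{equation}

\paragraph{The defect.}
Given affine functions $s_i(t)$, define
\[
f_i(p,t)=|v_i(t)-p|+s_i(t)^2-r_i,\qquad F(t)=\min_p\,\max_i f_i(p,t).
\]
We call $F$ the \emph{defect}. Some line with direction $u(t)$ has all depths at least $s_i(t)^2$ exactly when $F(t)\le0$. All these inequalities can be made strict exactly when $F(t)<0$.

\section{Outline of the proof}

Theorem~\ref{main} is reduced to a local property of the defect.

\begin{prop}\label{local}
Let the balls be disjoint. If $F(t_0)=0$ and $s_i(t_0)^2<r_i$ for all $i$, then $t_0$ is not a local maximum of $F$.
\end{prop}

At $t_0$ the best line is held in place by several balls, whose unit normals $n_i$ satisfy a relation $\sum q_in_i=0$ with positive weights. The second variation of the defect is a sum $\sum q_iE_i$ with one term per ball. A term may be negative, but disjointness forces the sum of any \emph{two} terms to be positive. By the triangle inequality no ball carries more than half of the total weight, and so the whole sum is positive.

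To pass to the global statement, we shrink the angle between $u_0$ and $u_1$ to zero while keeping the two projections of the balls fixed. The balls move apart, and in the limit the defect is a convex function. A first failure along this deformation would contradict Proposition~\ref{local}.

\section{Details of the proof}

\subsection{An inequality for two balls}

\begin{lemma}\label{two}
Consider two disjoint balls with radii $R_i+s_i^2$ and centers $(x_i,\,p+R_in_i)\in\R\times\R^{d-1}$, where $R_i>0$ and $|n_i|=1$ for $i=1,2$. Let $b,Y\in\R^{d-1}$ be not both zero, and suppose that
\[
x_ib-Y=y_i-2s_ik_i\,n_i,\qquad y_i\perp n_i,\quad k_i\in\R .
\]
Then the numbers
\[
E_i=\frac{|y_i|^2}{R_i}+2k_i^2-R_i\ip{n_i}{b}^2
\]
satisfy $E_1+E_2>0$.
\end{lemma}

\begin{proof}
Put $x=x_1-x_2$, $R=R_1+R_2$, $\sigma=s_1^2+s_2^2$, and let $\omega\in[0,\pi]$ be the angle between $n_1$ and $n_2$. Disjointness gives
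\[
x^2>(R+\sigma)^2-|R_1n_1-R_2n_2|^2=2R\sigma+\sigma^2+2R_1R_2(1+\cos\omega).
\]
As $2(1+\cos\omega)\ge\sin^2\omega$, we get
\[
x^2>M:=2R\sigma+R_1R_2\sin^2\omega\ \ge 0.
\]
Subtract the two hypotheses and take the scalar product with $n_1$:
\[
x\ip{n_1}{b}=-2s_1k_1+2s_2k_2\cos\omega-\ip{n_1}{y_2}.
\]
Here $|\ip{n_1}{y_2}|\le|y_2|\sin\omega$, because $y_2\perp n_2$. By the Cauchy--Schwarz inequality,
\[
x^2\ip{n_1}{b}^2\le M\left(\frac{2(k_1^2+k_2^2)}{R}+\frac{|y_2|^2}{R_1R_2}\right).
\]
Multiply by $R_1/x^2$ and add the same inequality with the indices exchanged:
\[
R_1\ip{n_1}{b}^2+R_2\ip{n_2}{b}^2\le\frac{M}{x^2}\left(2k_1^2+2k_2^2+\frac{|y_1|^2}{R_1}+\frac{|y_2|^2}{R_2}\right).
\]
Since $M<x^2$, we are done unless the last bracket vanishes. In that case $x_1b=Y=x_2b$ with $x_1\ne x_2$, so $b=Y=0$, which was excluded.
\end{proof}

\subsection{Balancing the balls}

\begin{proof}[Proof of Proposition~\ref{local}]
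Let $p_0$ attain the minimum defining $F(t_0)$. Unless stated otherwise, functions are evaluated at $(p_0,t_0)$. If $f_i=0$, then $R_i:=|v_i-p_0|=r_i-s_i^2>0$, so $f_i$ is smooth near $(p_0,t_0)$. Its gradient in $p$ is $-n_i$, where $n_i=(v_i-p_0)/R_i$. By minimality, there are a nonempty set $I$ of such indices and weights $q_i>0$ with
\begin{equation}\label{balance}
\sum_{i\in I}q_in_i=0 .
\end{equation}
From now on all indices lie in $I$. By \eqref{balance}, $|I|\ge2$ and
\begin{equation}\label{half}
q_i\le\sum_{j\ne i}q_j\qquad\text{for every } i.
\end{equation}
Also, $p_0$ is the only point $p$ with $f_i(p,t_0)\le0$ for all $i$. Indeed, these inequalities read $|p-p_0|^2/R_i\le2\ip{n_i}{p-p_0}$, and their weighted sum has right-hand side zero.

Let $\Phi=\sum q_if_i$ and $\alpha=\partial_t\Phi$. By \eqref{balance}, $\nabla_p\Phi=0$. Suppose that $t_0$ is a local maximum of $F$. Choose $t_\nu\to t_0$ with $t_\nu\ne t_0$ and $\alpha(t_\nu-t_0)\ge0$, and points $p_\nu$ with $f_i(p_\nu,t_\nu)\le0$ for all $i$. The $p_\nu$ are bounded, so $p_\nu\to p_0$ by the uniqueness just shown. Along a subsequence, the normalized vectors $(p_\nu-p_0,\,t_\nu-t_0)$ converge to a unit vector $(Y,\tau)$.

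The first derivatives in this direction satisfy $Df_i(Y,\tau)\le0$, while their weighted sum is $\alpha\tau\ge0$. Hence they all vanish. Moreover $\Phi(p_\nu,t_\nu)\le0$, and the linear term $\alpha(t_\nu-t_0)$ of its Taylor expansion is nonnegative. Therefore the second derivative in the direction $(Y,\tau)$ satisfies
\begin{equation}\label{neg}
D^2\Phi(Y,\tau)\le0 .
\end{equation}

Put $b=-\tau e$ and $k_i=\tau s_i'$. By \eqref{motion}, the derivative of $v_i-p$ in the direction $(Y,\tau)$ is $x_ib-Y$. So $Df_i(Y,\tau)=0$ says that
\[
x_ib-Y=y_i-2s_ik_in_i\quad\text{with } y_i\perp n_i .
\]
Using \eqref{motion} again, together with $v_i=p_0+R_in_i$,
\[
D^2f_i(Y,\tau)=\frac{|y_i|^2}{R_i}+2k_i^2-\ip{v_i}{b}\ip{n_i}{b}=E_i-\ip{p_0}{b}\ip{n_i}{b},
\]
with $E_i$ as in Lemma~\ref{two}. By \eqref{balance}, $D^2\Phi(Y,\tau)=\sum q_iE_i$.

Lemma~\ref{two} gives $E_i+E_j>0$ for $i\ne j$. If all $E_i$ are positive, then $\sum q_iE_i>0$. If some $E_i\le0$, then $E_j>|E_i|$ for all $j\ne i$, and \eqref{half} gives
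\[
\sum_jq_jE_j>|E_i|\Big(\sum_{j\ne i}q_j-q_i\Big)\ge0 .
\]
Both cases contradict \eqref{neg}.
\end{proof}

\subsection{From local to global}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u(0)=u_0$ and $u(T)=u_1$, with $0\le T<\pi$. If $T=0$, the claim follows because $|v_i-p|+s_i^2$ is convex in $(p,s_i)$. So let $T>0$.

For $0<\theta\le T$, let $c_i^\theta$ be the point with component $w_i$ in $W$ such that
\[
\ip{c_i^\theta}{u'(0)}=\xi_i(0),\qquad \ip{c_i^\theta}{u'(\theta)}=\xi_i(T).
\]
Thus $c_i^T=c_i$. The projection of $c_i^\theta$ along $u(\lambda\theta)$ is
\[
v_i^\theta(\lambda)=\left(\frac{\sin((1-\lambda)\theta)\,\xi_i(0)+\sin(\lambda\theta)\,\xi_i(T)}{\sin\theta},\ w_i\right).
\]
This extends continuously to $\theta=0$, where it is affine in $\lambda$.

We claim that $|c_j^\theta-c_i^\theta|\ge|c_j-c_i|$. For $i<j$, let $a$ and $a'$ be the values of $\xi_j-\xi_i$ at $0$ and $T$. Then
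\[
|c_j^\theta-c_i^\theta|^2=|w_j-w_i|^2+\frac{a^2+a'^2-2aa'\cos\theta}{\sin^2\theta},
\]
and the derivative in $\theta$ is
\[
-\,\frac{2(a\cos\theta-a')(a-a'\cos\theta)}{\sin^3\theta}.
\]
At $\theta=T$, the two factors in the numerator equal $\sin T\,\ip{c_j-c_i}{u_0}$ and $\sin T\,\ip{c_j-c_i}{u_1}$, which are positive by \eqref{order}. Their sum is $(1+\cos T)(a-a')$, so $a>a'$ and both factors are positive at $\theta=0$ too. Being affine in $\cos\theta$, they are positive on $[0,T]$. This proves the claim. Consequently there is $\varepsilon_0>0$ such that the balls with centers $c_i^\theta$ and radii $r_i+\varepsilon_0$ are disjoint for every $\theta\in(0,T]$.

Now consider the continuous function
\[
F_\theta(\lambda)=\min_p\,\max_i\Big(|v_i^\theta(\lambda)-p|+(s_i^\lambda)^2-r_i\Big),\qquad (\theta,\lambda)\in[0,T]\times[0,1].
\]
Its values at $\lambda=0$ and $\lambda=1$ do not depend on $\theta$, and are at most $0$ by hypothesis. For $\theta=0$ the expression in brackets is convex in $(p,\lambda)$, so $F_0\le0$ on $[0,1]$.

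Suppose $\max F_T>0$. By continuity, $\max F_\theta=\varepsilon$ for some $\theta\in(0,T]$ and $\varepsilon\in(0,\varepsilon_0]$, and this maximum is attained inside $(0,1)$. Up to the change of variable $t=\lambda\theta$, the function $F_\theta-\varepsilon$ is the defect of the disjoint balls with centers $c_i^\theta$ and radii $r_i+\varepsilon$. Since $(s_i^\lambda)^2\le r_i<r_i+\varepsilon$, this contradicts Proposition~\ref{local}. Hence $F_T\le0$, which is the convexity of $\widehat K$.

Under the additional assumptions of the theorem, $F_T(\lambda)=0$ would again be a local maximum forbidden by Proposition~\ref{local}. So $F_T(\lambda)<0$.
\end{proof}

\subsection{Optimality of the square root}

\begin{proof}[Proof of Theorem~\ref{gauge}]
If $s\mapsto g(s^2)$ is concave, divide \eqref{root} by $\sqrt{r_i}$ and apply this nondecreasing concave function.

For the converse, take two balls with radii $1$ and $R$ whose centers are at distance $D=1+R+1/R$. On a great circle through the direction of $c_2-c_1$, let $u(t)$ make the angle $\pi/2-t$ with that direction. For $t>0$, the greatest depth in $B_1$ of a transversal with direction $u(t)$ is
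\[
\min(1,\ 1+R-D\cos t),
\]
whenever this is nonnegative. For $t=s\sqrt{2/R}$ with $0<s<1$, it tends to $s^2$ as $R\to\infty$. Apply the assumed inequality for $B_1$ to the deepest transversals corresponding to two values $s^0,s^1\in(0,1)$. As $t$ is linear in $s$, the limit is
\[
g\big((s^\lambda)^2\big)\ge(1-\lambda)\,g\big((s^0)^2\big)+\lambda\, g\big((s^1)^2\big).
\]
Continuity extends this to $[0,1]$.
\end{proof}

\section{The measure of parallel transversals}\label{sec:volume}

Assume the hypothesis of Theorem~\ref{volume}, and let $u(t)$, $0\le t\le T$, be an arc in $K$ with $T>0$. On the convex set $\Omega=\{w\in W:|w-w_i|<r_i\text{ for all }i\}$, put
\[
h_i(w)=\sqrt{r_i^2-|w-w_i|^2},\qquad L_{ij}(w,t)=h_i(w)+h_j(w)+\xi_i(t)-\xi_j(t).
\]
The transversals with direction $u(t)$ and second coordinate $w$ form the intersection of the intervals $[\xi_i-h_i,\,\xi_i+h_i]$. Therefore
\begin{equation}\label{fubini}
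V(u(t))=\int_\Omega\max\Big(0,\ \min_{i,j}L_{ij}(w,t)\Big)\,dw .
\end{equation}

\begin{lemma}\label{slice}
The set $\{L_{ij}>0\}\subset\Omega\times[0,T]$ is convex, and $\sqrt{L_{ij}}$ is concave on it.
\end{lemma}

\begin{proof}
For $i=j$ this follows from the concavity of $h_i$. For $i\ne j$, write
\[
H=h_i+h_j,\qquad S=\xi_j-\xi_i,\qquad X=x_j-x_i,\qquad L=L_{ij}=H-S.
\]
Then $S'=-X$ and $S''=-S$, and $D^2=S^2+X^2=|c_i-c_j|^2-|w_i-w_j|^2$ is constant. The triangle inequality gives $H^2+|w_i-w_j|^2\le(r_i+r_j)^2$, so $H<D$. Dots will denote derivatives along a line in $(w,t)$-space with velocity $(Z,\tau)$. We first show that
\begin{equation}\label{key}
H\dot H^2\le(D^2-H^2)(-\ddot H).
\end{equation}
Let $P=(w-w_i)/h_i$ and $Q=(w-w_j)/h_j$. Then $\dot H=-\ip{P+Q}{Z}$ and
\[
-\ddot H=\frac{|Z|^2+\ip PZ^2}{h_i}+\frac{|Z|^2+\ip QZ^2}{h_j}\ \ge\ \frac{4|Z|^2+\ip{P-Q}{Z}^2}{H}.
\]
The hypothesis on the balls reads $D^2\ge2r_i^2+2r_j^2-|h_iP-h_jQ|^2$, that is,
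\[
D^2-H^2\ge|h_iP+h_jQ|^2+(h_j-h_i)^2 .
\]
Since $H\,(P+Q)=2(h_iP+h_jQ)+(h_j-h_i)(P-Q)$, the Cauchy--Schwarz inequality gives
\[
H^2\dot H^2\le(D^2-H^2)\big(4|Z|^2+\ip{P-Q}{Z}^2\big),
\]
and \eqref{key} follows.

Inequality \eqref{key} says that $\arcsin(H/D)$ is concave in $w$. By \eqref{order}, $X$ has constant sign on the arc, so $\arcsin(S/D)$ is affine in $t$. The set $\{L>0\}=\{\arcsin(S/D)<\arcsin(H/D)\}$ is therefore convex.

On this set we must show $\ddot L\le\dot L^2/(2L)$, where $\dot L=\dot H+\tau X$ and $\ddot L=\ddot H+\tau^2S$. This is clear if $S\le0$. If $0<S<H$, then
\[
X^2=(D^2-H^2)+L(H+S)\ge(D^2-H^2)+2LS.
\]
By the Cauchy--Schwarz inequality and \eqref{key},
\[
\tau^2X^2=(\dot L-\dot H)^2\le X^2\left(\frac{\dot H^2}{D^2-H^2}+\frac{\dot L^2}{2LS}\right)\le X^2\left(\frac{-\ddot H}{H}+\frac{\dot L^2}{2LS}\right).
\]
Multiplying by $S/X^2$ and using $S<H$ gives $\tau^2S\le-\ddot H+\dot L^2/(2L)$, as required.
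\end{proof}

\begin{proof}[Proof of Theorem~\ref{volume}]
By Lemma~\ref{slice}, the set
\[
\big\{(w,\eta,t)\in\Omega\times\R^2\times[0,T]\ :\ |\eta|^2<L_{ij}(w,t)\text{ for all }i,j\big\}
\]
is convex. By \eqref{fubini}, its section at $t$ has $d$-dimensional volume $\pi V(u(t))$. This is positive for $0<t<T$ by Theorem~\ref{main}. Brunn's theorem \cite{Sch} states that the $d$-th root of the volume of the nonempty parallel hyperplane sections of a convex body in $\R^{d+1}$ is concave. So $V^{1/d}$ is concave on the open arc, and on the closed arc by continuity.

For sharpness, take two unit balls with centers at distance $2+\varepsilon$, and let $u(t)$ make the angle $\pi/2-t$ with $c_2-c_1$. For $\varepsilon=0$, the projections meet in a lens of radius $\sin t$ and thickness $2-2\cos t$, whose volume is of order $t^d$ as $t\to0$. If $\beta>1/d$, then $V^\beta$ is positive and $o(t)$, so it violates concavity at some three positive values of $t$. The violation persists for small $\varepsilon>0$.
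\end{proof}

\section{Other shapes}

We now prove Theorem~\ref{shape}. Convexity of a cone of directions is affinely invariant, so ellipsoids have the property. Assume conversely that $C$ has it.

\subsection{A necessary inequality}

Let first $d=3$. Given a boundary point of $C$, choose affine coordinates $(x,y,z)$ centered there in which $C$ is locally
\[
z\le-f(x,y),\qquad f=\tfrac12(x^2+y^2)+O(3).
\]
Here $O(k)$ denotes terms of order at least $k$. Let $C'$ be the translate of $C$ touching $C$ at the origin, given locally by $z\ge g(x,y)$. Its projection $\Gamma$ along the $x$-axis has lower boundary
\[
\gamma(y)=\min_xg(x,y)=\tfrac12\gamma_2y^2+\gamma_3y^3+O(4),\qquad\gamma_2>0 .
\]

\begin{lemma}\label{test}
Let $A$ be a homothet of $C$ that touches $C$ externally at a point other than the origin. Suppose $A$ is tangent to the $x$-axis at $(X,0,0)$ and is given there by $z\ge k(x,y)$. Put $m=k_y$ and $\kappa=k_{yy}-k_{xy}^2/k_{xx}$, both evaluated at $(X,0)$. If $m\ne0$, then
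\begin{equation}\label{nec}
X^2\kappa\ \ge\ m^2\big(1+2m\gamma_3/\gamma_2^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The origin is not in $A$, so $X\ne0$. For small $t>0$, the bodies $t^2C'$, $C$ and $A$ have disjoint interiors. Consider the lines
\[
x\mapsto(x,\ t^2P+\phi x,\ t^2Q+\chi x),\qquad \chi=t\tau,\quad m\phi=t\tau+t^2\psi .
\]
For fixed $t$, the direction $(1,\phi,\chi)$ is an affine function of $(\tau,\psi)$. For bounded $P,Q,\tau,\psi$, Taylor expansion near $x=0$ and near $x=X$ gives
\begin{align*}
\min_x\big[f(x,t^2P+\phi x)+t^2Q+\chi x\big]&=t^2\Big(Q-\frac{\tau^2}{2}\Big)+O(t^3),\\
\min_x\big[k(x,t^2P+\phi x)-t^2Q-\chi x\big]&=t^2\Big(mP-Q+X\psi+\frac{\kappa X^2\tau^2}{2m^2}\Big)+O(t^3).
\end{align*}
The line meets $C$, respectively $A$, when the corresponding minimum is at most $0$. The condition for meeting $t^2C'$ tends to $(P,Q)\in\Gamma$ as $t\to0$. For $\tau>0$, set
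\[
\Psi(\tau)=\max\Big\{Q-mP:\ (P,Q)\in\Gamma,\ Q\le\frac{\tau^2}{2}\Big\}-\frac{\kappa X^2\tau^2}{2m^2}.
\]
If $X\psi<\Psi(\tau)$, then for small $t$ some line with the direction $(\tau,\psi)$ meets the interiors of all three bodies. If $X\psi>\Psi(\tau)$, then for small $t$ no line with that direction meets all three, because meeting $t^2C'$ keeps $(P,Q)$ bounded.

For small $\tau$, the maximum is attained where $\gamma(P)=Q=\tau^2/2$ and $mP<0$. There $P=\pm\tau/\sqrt{\gamma_2}-\gamma_3\tau^2/\gamma_2^2+O(\tau^3)$, so
\[
\Psi(\tau)=\frac{|m|\tau}{\sqrt{\gamma_2}}+\Big(\frac12+\frac{m\gamma_3}{\gamma_2^2}-\frac{\kappa X^2}{2m^2}\Big)\tau^2+O(\tau^3).
\]
If \eqref{nec} fails, then $\Psi(\tau)+\Psi(3\tau)>2\Psi(2\tau)$ for small $\tau>0$. For small $t$ we thus obtain two lines through the interiors of the three bodies, such that the midpoint of their directions is realized by no line meeting all three.

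Both lines have $\chi>0$, so they meet $C$ before $t^2C'$. They meet these two bodies near the origin and $A$ near $(X,0,0)$. Hence they induce the same order. Shrinking the bodies slightly makes them disjoint and preserves all this, contrary to our assumption on $C$.
\end{proof}

\subsection{Central symmetry}

Rotate the $(x,y)$-plane so that $g=\frac12(M_1x^2+M_2y^2)+O(3)$, with $M_1,M_2>0$. For small $\zeta=(x',y')$, let $A$ be the translate of $C$ touching $C$ at $(\zeta,-f(\zeta))$. Its lower boundary depends smoothly on $\zeta$ and is given by
\[
k=\tfrac12(x'^2+y'^2)-x'x-y'y+\tfrac12M_1(x-x')^2+\tfrac12M_2(y-y')^2+O(3).
\]
The minimum of $k(x,0)$ is attained at $X=(1+1/M_1)x'+O(2)$ and equals
\[
\tfrac12(1+M_2)y'^2-\tfrac12(1+1/M_1)x'^2+O(3).
\]
By the Morse lemma, $A$ is tangent to the $x$-axis for $\zeta$ on two smooth curves through $0$, along which $(1+M_2)y'^2\sim(1+1/M_1)x'^2$. On these curves $m\sim-(1+M_2)y'$ and $\kappa\to M_2$. In the limit, \eqref{nec} becomes $(1+1/M_1)M_2\ge1+M_2$, that is, $M_2\ge M_1$. Exchanging the axes gives $M_1=M_2$.

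So the second fundamental forms of $\partial C$ at points with opposite normals are proportional. If $h$ is the support function of $C$ and $\bar h(N)=h(-N)$, this means $\nabla^2\bar h=\mu\nabla^2h$ on $\R^3\setminus\{0\}$ for a smooth function $\mu>0$. The rest is a standard argument. Symmetry of third derivatives gives $\mu_l\,h_{ij}=\mu_i\,h_{lj}$, with subscripts denoting partial derivatives. Since $\nabla^2h$ has rank two, $\mu$ is constant, and $\mu(N)\mu(-N)=1$ forces $\mu=1$. Thus $h-\bar h$ is linear, and $C$ is centrally symmetric.

\subsection{Vanishing of the cubic form}

Write
\[
f=\tfrac12(x^2+y^2)+a_0x^3+a_1x^2y+a_2xy^2+a_3y^3+O(4).
\]
By symmetry, $g(x,y)=f(-x,-y)$. Hence $\gamma_2=1$ and $\gamma_3=-a_3$, and the translate $A$ above has
\[
k(x,y)=f(2x'-x,\,2y'-y)-2f(x',y').
\]
Parametrize the two curves of tangency by $\eta=2y'$, so that $2x'=\sigma\eta+O(\eta^2)$ with $\sigma=\pm1$. Put $x^*=2x'-X$. The condition $k_x(X,0)=0$ gives $x^*=-a_2\eta^2+O(\eta^3)$. The condition $k(X,0)=0$ then reads $2f(x',y')=\frac12\eta^2+a_3\eta^3+O(\eta^4)$, whence
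\[
(2x')^2=\eta^2+(3a_3-a_1-\sigma a_0-\sigma a_2)\eta^3+O(\eta^4).
\]
Therefore
\begin{gather*}
X^2=\eta^2+\big(3a_3-a_1+\sigma(a_2-a_0)\big)\eta^3+O(\eta^4),\\
m=-\eta-3a_3\eta^2+O(\eta^3),\qquad \kappa=1+6a_3\eta+O(\eta^2).
\end{gather*}
Substituting in \eqref{nec},
\[
\big(a_3-a_1+\sigma(a_2-a_0)\big)\eta^3+O(\eta^4)\ge0 .
\]
This holds for both signs of $\eta$ and of $\sigma$, so $a_3=a_1$ and $a_2=a_0$. The cubic part of $f$ is thus $(x^2+y^2)(a_0x+a_1y)$, and $\partial C$ has third-order contact at the origin with the quadric $-z=\frac12(x^2+y^2)-2z(a_0x+a_1y)$.

The boundary point was arbitrary. By the Maschke--Pick--Berwald theorem, a convex $C^3$ surface in $\R^3$ having third-order contact with a quadric at each of its points is itself a quadric (see \cite[Corollary~5.4]{Z}). So $C$ is an ellipsoid.

\subsection{Higher dimensions}

Let $d>3$. Any three-dimensional projection of $C$ is smooth and positively curved. Suppose one of them, along the second factor of $\R^3\times\R^{d-3}$, is not an ellipsoid. The argument above yields disjoint homothets $A_1,A_2,A_3$ of this projection and two lines $\ell,\ell'$ meeting their interiors in the same order. Moreover, some positive combination of the two directions is realized by no line meeting all the $A_i$.

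After a small translation, $\ell$ and $\ell'$ are skew. Generic points $p_i\in\ell\cap A_i$ and $p_i'\in\ell'\cap A_i$ then have linearly independent differences $p_i-p_i'$. Choose homothets $C_i$ of $C$ projecting onto $A_i$, and points $(p_i,q_i),(p_i',q_i')\in C_i$. Let $\Lambda:\R^3\to\R^{d-3}$ be the linear map with $\Lambda(p_i-p_i')=q_i-q_i'$, and translate $C_i$ by $(0,\Lambda p_i-q_i)$.

The graphs of $\Lambda$ over $\ell$ and $\ell'$ now meet the disjoint bodies $C_i$ in the same order. The corresponding combination of their directions is not realized, as one sees by projecting. This contradicts the assumption on $C$.

Hence all three-dimensional projections of $C$ are ellipsoids. With $h$ and $\bar h$ as before, $h-\bar h$ is linear and $(h+\bar h)^2$ is quadratic on every three-dimensional subspace. Additivity and the parallelogram law involve only two vectors, so the same is true on $\R^d$. Thus $C$ is an ellipsoid, and Theorem~\ref{shape} is proved. \qed

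\section{Implications}\label{sec:implications}

\subsection{Thick transversals}

For $u\in K$, let $\rho(u)$ be the radius of the thickest solid cylinder with direction $u$ all of whose lines parallel to $u$ are transversals. This is the maximum of $\min_i\delta_i(\ell)$ over the transversals $\ell$ with direction $u$. Taking all $s_i$ equal in Theorem~\ref{main} gives:

\begin{cor}
For any disjoint balls, $\sqrt\rho$ is concave on $K$. If $\max\rho<\min_ir_i$, the maximum is attained in exactly one direction.
\end{cor}

\subsection{Lengths of chords}

A line of depth $s^2$ cuts a chord of length $2s\sqrt{2r-s^2}$ from a ball of radius $r$. This function is increasing and concave on $[0,\sqrt r]$, so Theorem~\ref{gauge} applies.

\begin{cor}
If two transversals to disjoint balls cut chords of lengths $l_i$ and $l_i'$ from $B_i$, then some transversal with direction $u_\lambda$ cuts from each $B_i$ a chord of length at least $(1-\lambda)l_i+\lambda l_i'$. In particular, the greatest total length of a transversal inside the balls is a concave function of its direction.
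\end{cor}

\subsection{Convexity in the radii}

Projecting $\widehat K$ to its second factor gives a statement in which directions no longer appear.

\begin{cor}
For any disjoint balls, the vectors $s\in\prod_i[0,\sqrt{r_i}]$ for which the concentric balls of radii $r_i-s_i^2$ have a transversal in the given order form a convex set.
\end{cor}

\begin{thebibliography}{9}

\bibitem{BGP} C.~Borcea, X.~Goaoc and S.~Petitjean. Line transversals to disjoint balls. \emph{Discrete Comput. Geom.} 39 (2008), 158--173.

\bibitem{CGH1} O.~Cheong, X.~Goaoc and A.~Holmsen. Lower bounds to Helly numbers of line transversals to disjoint congruent balls. \emph{Israel J. Math.} 190 (2012), 213--228.

\bibitem{CGH2} O.~Cheong, X.~Goaoc and A.~Holmsen. Some new results on geometric transversals. \emph{Discrete Comput. Geom.} 72 (2024), 674--703.

\bibitem{CGHP} O.~Cheong, X.~Goaoc, A.~Holmsen and S.~Petitjean. Helly-type theorems for line transversals to disjoint unit balls. \emph{Discrete Comput. Geom.} 39 (2008), 194--212.

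\bibitem{HKL} A.~Holmsen, M.~Katchalski and T.~Lewis. A Helly-type theorem for line transversals to disjoint unit balls. \emph{Discrete Comput. Geom.} 29 (2003), 595--602.

\bibitem{JT} H.~Jiang and M.~Tancer. Non-acyclic spaces of line transversals. arXiv:2606.23193, 2026.

\bibitem{Sch} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition, Cambridge University Press, 2014.

\bibitem{Z} B.~Zawalski. Differential characterization of quadratic surfaces. arXiv:2304.08073, 2023.

\end{thebibliography}

\end{document}
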